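\documentclass[a4paper]{amsart}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Luk}{\text{\rm\L}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}

\title{A short proof of the zero-one laws for many-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badia, Caicedo, and Noguera proved zero-one laws for predicate logics over finite lattice algebras and for infinitely valued \L ukasiewicz logic. We derive both laws, for the same probability measures, from one elementary argument. Along almost every sequence of finite models, convergence of truth-values passes from atomic sentences to all sentences, because witnesses chosen along a subsequence can be continued through the remaining models. The proof uses no infinite models, no logical compactness, no elimination of quantifiers, and no error estimates for formulas, and it does not assume the classical zero-one law. We also deduce that the almost sure values of \L ukasiewicz logic are rational.
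\end{abstract}

\maketitle

\section{Introduction}

What truth-value should we expect a sentence to take in a large finite model chosen at random? For classical logic on relational vocabularies, the answer is the zero-one law of Glebski\u{\i} et al.~\cite{gle} and Fagin~\cite{fag}: one of the two values is taken with probability tending to $1$. The question makes equally good sense when there are more values. After earlier work on finitely valued fuzzy logics~\cite{bano}, finite metric spaces~\cite{gold}, and semiring semantics~\cite{gra}, Badia, Caicedo, and Noguera~\cite{bcn} obtained two general answers:
\begin{itemize}
\item over any finite lattice algebra, each sentence takes one fixed value with probability tending to $1$, and
\item in infinitely valued \L ukasiewicz logic, even with further continuous connectives, the value of each sentence converges in probability to a constant.
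\end{itemize}

The proofs of such laws known to us follow two routes. The first is Fagin's, through the completeness of a theory of extension axioms; it is taken in~\cite{gold} and~\cite{bcn}. In~\cite{bcn}, the finitely valued law is translated into Oberschelp's extension~\cite{ober} of the classical one. The \L ukasiewicz law is proved separately: extension axioms are written with threshold connectives, a model for them is found by compactness, their completeness is shown by bounding errors along approximate partial isomorphisms, and compactness is used again to return to finite models.

The second route is the asymptotic elimination of quantifiers, which goes back to~\cite{gle}. Its real-valued versions closest to our setting are due to Adam-Day, Benedikt, and Larrauri~\cite{abl}, for graphs with real features on the vertices and Lipschitz connectives, and to Koponen~\cite{kop}, for relations distributed with continuous densities. Here one attaches to each formula a function of the atomic values, shows that this function is continuous, and proves that it approximates the formula uniformly over all tuples. These two papers also treat averaging operators, which we do not consider.

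In this paper we prove both laws of~\cite{bcn} by an induction whose hypothesis says only that a certain sequence of truth-values \emph{converges}. We never have to name the limit, prove that it depends continuously on anything, or bound the distance to it. The idea is already visible with two values. Fix a typical sequence of models $\M_1,\M_2,\ldots$, and suppose that $\exists y\,\psi(y)$ holds in infinitely many of them. Infinitely many of the witnesses have the same atomic type. Choose an element of that type in every other large model, and name the chosen elements by a constant $c$. By induction the truth-value of $\psi(c)$ converges. Being true infinitely often, $\psi(c)$ is eventually true, and hence so is $\exists y\,\psi(y)$. For real truth-values, it suffices to replace the pigeonhole principle by the Bolzano--Weierstrass theorem.

Several ingredients are borrowed. The extension property is that of Gaifman~\cite{gai} and Fagin~\cite{fag}, and Lemma~\ref{l:generic} is Fagin's estimate, of which~\cite{bcn} also uses a version. Lemma~\ref{l:splice} takes the place of the extension step in a back-and-forth argument. Reading sequences of elements as constants comes from the proof of \L o\'s's theorem (see~\cite{ck} for compact spaces of truth-values), although we use ordinary limits and no ultrafilter. Sequences of classical structures along which all sentences converge are called elementarily convergent in~\cite{nom}. What we contribute is the way these ingredients are combined in Lemma~\ref{l:conv}.

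The plan is the following. In \S\ref{s:prelim} we fix the setting, and \S\ref{s:law} contains the whole proof. In \S\ref{s:further}, on which the proof does not depend, we recover two variants of the finitely valued law and compute almost sure values. In \S\ref{s:final} we observe that continuity of the connectives cannot be dropped. For background on many-valued predicate logics, see~\cite{haj}.

\section{Many-valued predicate logics and their random models}\label{s:prelim}

A \emph{lattice algebra} $\alg{A}=\tuple{A,\wedge,\vee,\ldots}$ is a lattice with any number of further finitary operations. Throughout, $\alg{A}$ is of one of two kinds:
\begin{enumerate}
\item[(F)] $A$ is finite, and carries the discrete metric;
\item[(C)] $A$ is a closed subset of $[0,1]$, $\wedge$ and $\vee$ are $\min$ and $\max$, and all the operations are continuous.
\end{enumerate}
In either case $A$ is a compact metric space with continuous operations. \L ukasiewicz logic is given by the algebra $[0,1]_\Luk$ of kind (C), with $\lnot v=1-v$ and $v\to w=\min(1,1-v+w)$.

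Let $\tau$ be a finite set of relation symbols, each of arity $\tau(R)\geq 1$. The formulas of $\mathcal{L}^{\alg{A}}(\tau)$ are generated from relational atoms and identities $x\approx y$ by one connective for each operation of $\alg{A}$ and by the quantifiers $\exists$ and $\forall$. A model $\M$ with domain $[n]=\{1,\ldots,n\}$ interprets each $R\in\tau$ as a map $[n]^{\tau(R)}\to A$. The value $\|\varphi\|^{\M}$ is computed by reading $\exists$ and $\forall$ as the join and the meet over $[n]$. Identity is crisp: its value is the top of $A$ on equal elements and the bottom otherwise.

For each $R\in\tau$, fix a Borel probability measure $p_R$ on $A$ that is positive on all non-empty open sets. For finite $A$ this means that every value has positive probability, and for $A=[0,1]$ that every non-trivial interval does; these are the hypotheses of~\cite{bcn}. On the space $\Mod_n=\prod_{R\in\tau}A^{[n]^{\tau(R)}}$ of models with domain $[n]$, let $\mu_n$ be the product measure. Thus the entries $R(i_1,\ldots,i_{\tau(R)})$ are independent, each with law $p_R$. For a sentence $\varphi$ the map $\M\mapsto\|\varphi\|^{\M}$ is continuous on $\Mod_n$, and we write $\mu_n(\varphi\in V)$ for $\mu_n\{\M:\|\varphi\|^{\M}\in V\}$.

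\section{The zero-one law for finitely and infinitely valued predicate logics}\label{s:law}

\begin{Thm}\label{t:main}
Let $\alg{A}$ be of kind {\rm(F)} or {\rm(C)}. Every sentence $\varphi\in\mathcal{L}^{\alg{A}}(\tau)$ has a unique value $a\in A$ such that
\[
\lim_n\mu_n(\varphi\in V)=1\quad\text{for every open set $V\subseteq A$ containing $a$.}
\]
This value does not depend on the measures $p_R$.
\end{Thm}

We call $a$ the \emph{almost sure value} of $\varphi$. In case (F), taking $V=\{a\}$ gives the finitely valued law of~\cite{bcn}. Case (C) contains the law for \L ukasiewicz logic and for all its expansions by continuous connectives.

\subsection{Generic sequences of models}

For $k\geq 0$, let $F_{k+1}$ be the finite set of relational atoms in the variables $x_1,\ldots,x_{k+1}$ in which $x_{k+1}$ occurs. The \emph{profile} of an element $j$ over a $k$-tuple $\bar\imath$ in a model $\M$ is the point
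\[
\tuple{\|\alpha(\bar\imath,j)\|^{\M}}_{\alpha\in F_{k+1}}
\]
of the compact metric space $A^{F_{k+1}}$. For $U\subseteq A^{F_{k+1}}$, we say that $\M$ has the property $E(k,U)$ if, over every tuple $\bar\imath$ of $k$ distinct elements, some element outside $\bar\imath$ has its profile in $U$.

\begin{Def}
A sequence $\tuple{\M_n}_{n\geq1}$ with $\M_n\in\Mod_n$ is \emph{generic} if, for every $k$ and every non-empty open $U\subseteq A^{F_{k+1}}$, all but finitely many $\M_n$ have $E(k,U)$.
\end{Def}

\begin{Lem}\label{l:generic}
Almost every sequence, with respect to $\prod_n\mu_n$, is generic.
\end{Lem}

\begin{proof}
Fix $k$ and a non-empty open $U$, and let $n>k$. The profiles of the $n-k$ elements outside a tuple of $k$ distinct elements consist of pairwise different entries of the model. So they are independent, and each lies in $U$ with the same probability $\delta$, which does not depend on $n$. Since $U$ contains a product of non-empty open sets, $\delta>0$. Hence $E(k,U)$ fails in $\M_n$ with probability at most $n^k(1-\delta)^{n-k}$. These bounds have a finite sum, so by the Borel--Cantelli lemma $E(k,U)$ almost surely fails only finitely often. It remains to let $k$ range over $\omega$ and $U$ over a countable base.
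\end{proof}

\subsection{Convergence of truth-values}

Fix a generic sequence $\tuple{\M_n}_n$. A \emph{thread} is a sequence $b=\tuple{b_n}_n$ with $b_n\in[n]$. We use threads as constants, $b$ denoting $b_n$ in $\M_n$. If $\theta$ is a sentence with such constants, we write $\|\theta\|_n$ for its value in $\M_n$, and we say that $\theta$ \emph{converges} if the sequence $\|\theta\|_n$ converges in $A$.

\begin{Def}
A finite set $B$ of threads is \emph{tame} if any two distinct members of $B$ differ at all large $n$, and every atomic sentence with constants in $B$ converges.
\end{Def}

For identities, convergence already follows from the first condition. The empty set is tame, since there are no atomic sentences without constants.

\begin{Lem}\label{l:splice}
Let $B$ be tame, $b$ a thread, and $I$ an infinite set of indices. There is a thread $c$ such that $B\cup\{c\}$ is tame and $c_n=b_n$ for infinitely many $n\in I$.
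\end{Lem}

\begin{proof}
If some member of $B$ agrees with $b$ at infinitely many $n\in I$, take it as $c$.

Otherwise, list $B$ without repetitions as a $k$-tuple $\bar e$, which denotes a tuple $\bar e_n$ in $\M_n$. By compactness of $A^{F_{k+1}}$, there is an infinite $J\subseteq I$ along which $b_n$ lies outside $\bar e_n$ and the profile of $b_n$ over $\bar e_n$ tends to some point $u$. For $n\in J$, put $c_n=b_n$. For $n\notin J$, let $c_n$ be an element outside $\bar e_n$ whose profile over $\bar e_n$ is nearest to $u$ (any element, if $n\leq k$).

By genericity, each open ball around $u$ contains the profile of $c_n$ for all large $n\notin J$. So the profile of $c_n$ tends to $u$ along the whole sequence. Its coordinates are the values of those relational atomic sentences over $B\cup\{c\}$ in which $c$ occurs, and $c_n$ lies outside $\bar e_n$ for all large $n$. Thus $B\cup\{c\}$ is tame.
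\end{proof}

\begin{Lem}\label{l:conv}
If $B$ is tame, then every sentence $\theta$ with constants in $B$ converges.
\end{Lem}

\begin{proof}
We use induction on the number of connectives and quantifiers in $\theta$, for all $B$ at once. Atomic sentences converge by hypothesis, and connectives preserve convergence because they are continuous.

Let $\theta$ be $\exists y\,\psi(y)$; the case of $\forall$ is dual. Put $S_n=\{\|\psi(j)\|_n:j\in[n]\}$, so that $\|\theta\|_n=\bigvee S_n$. We claim:
\begin{itemize}
\item[$(*)$] If $s_n\in S_n$ for all $n$ in an infinite set $I$, and $s_n\to s$ along $I$, then there is a thread $c$, with $B\cup\{c\}$ tame, such that $\|\psi(c)\|_n\to s$ along the whole sequence.
\end{itemize}
Indeed, choose a thread $b$ with $\|\psi(b)\|_n=s_n$ for $n\in I$, and take $c$ from Lemma~\ref{l:splice}. By the induction hypothesis $\psi(c)$ converges. Its value is $s_n$ for infinitely many $n\in I$, so its limit is $s$.

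In case (F), $(*)$ shows that a value lying in infinitely many $S_n$ lies in all but finitely many. So $S_n$ is eventually constant, and so is its join.

In case (C), apply $(*)$ to $s_n=\max S_n=\|\theta\|_n$, to $s=\limsup_n s_n$, and to a set $I$ along which $s_n\to s$. Since $s_n\geq\|\psi(c)\|_n$ for every $n$, we get $\liminf_n s_n\geq s$. Hence $\theta$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:conv} with $B=\emptyset$, the value of $\varphi$ converges along every generic sequence. Any two generic sequences give the same limit, because the even terms of one and the odd terms of the other form a third generic sequence. Call this limit $a$. It does not depend on the $p_R$, since the definition of genericity does not mention them. By Lemma~\ref{l:generic}, $\|\varphi\|^{\M_n}\to a$ almost surely, and therefore in probability, which is the assertion. Finally, $a$ is unique because distinct points have disjoint neighbourhoods.
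\end{proof}

\section{Further results}\label{s:further}

\subsection{Variants of the finitely valued law}

Let $\alg{A}$ be finite. Two extensions of the law are noted in~\cite{bcn}, where they rest on the theorems of Oberschelp~\cite{ober} and of Kolaitis and Vardi~\cite{kova}. Both can be obtained directly.

\begin{Rmk}
Group the entries of a model into blocks, according to the set of elements occurring in them. A \emph{parametric} class $\mathbb{K}$ is given by restricting the values of each block separately, in a way invariant under renaming elements; symmetric irreflexive graphs are an example. Suppose that $\mathbb{K}$ has models of every finite size, and condition $\mu_n$ on $\mathbb{K}$. The blocks stay independent. The profile of $j$ over $\bar\imath$ consists of the blocks of the sets $X$ with $j\in X\subseteq\bar\imath\cup\{j\}$. So the profiles of the elements outside a tuple of $k$ distinct elements are still independent, with a common law $\nu_k$ depending only on $k$, and in members of $\mathbb{K}$ they all lie in the support of $\nu_k$. The proof in \S\ref{s:law} now applies to sequences in $\mathbb{K}$, with this support in place of $A^{F_{k+1}}$.
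\end{Rmk}

\begin{Rmk}
The law also holds for sentences with infinite conjunctions and disjunctions but only finitely many variables, say $k$. From a generic sequence, discard the finitely many models that fail some $E(m,\{u\})$ with $m<k$. In the definition of tameness, replace `at all large $n$' by `at all $n$' and `converges' by `has constant value'. If $B$ is tame and $|B|<k$, then each element of each model lies on a thread $c$ with $B\cup\{c\}$ tame: either it lies on a member of $B$, or we copy its profile in all the other models. By induction, a $k$-variable formula whose free variables are replaced by members of a tame set $B$ has constant value. This is clear for connectives, finitary or not. For a quantifier we may shrink $B$ to the fewer than $k$ constants that occur, and then the threads just described show that all the sets $S_n$ coincide. The proof of Theorem~\ref{t:main} ends as before.
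\end{Rmk}

\subsection{The set of almost sure values}

Although the limits were not needed in \S\ref{s:law}, they can be read off afterwards. The resulting recursion is of the kind used in~\cite{grand,gra,abl}.

Let $At_k$ be the set of relational atoms in $\bar x=x_1,\ldots,x_k$, so that $At_{k+1}$ is the disjoint union of $At_k$ and $F_{k+1}$. For a formula $\varphi(\bar x)$, define $\varphi^*\colon A^{At_k}\to A$ as follows. A relational atom gives the corresponding projection. The identity $x_i\approx x_j$ gives the top of $A$ if $i=j$, and the bottom otherwise. Connectives act pointwise. Finally, renaming bound variables where necessary,
\[
(\exists x_{k+1}\,\psi)^*(d)=\sup\bigl(\{\psi(\bar x,x_i)^*(d):1\leq i\leq k\}\cup\{\psi^*(d,u):u\in A^{F_{k+1}}\}\bigr),
\]
and dually for $\forall$. For a sentence we take $k=0$, and $\varphi^*$ is an element of $A$.

\begin{Thm}\label{t:value}
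The almost sure value of a sentence $\varphi$ is $\varphi^*$.
\end{Thm}

\begin{proof}
Fix a generic sequence. Let $\bar e$ list a tame set $B$ without repetitions, and let $d\in A^{At_k}$ collect the limits of its relational atomic sentences. We show by induction that $\|\varphi(\bar e)\|_n\to\varphi^*(d)$ for every formula $\varphi(\bar x)$. Only the quantifiers need comment, and by duality we treat $\exists$.

The limit of $\exists y\,\psi(\bar e,y)$ is the supremum of the limits of $\psi(\bar e,c)$, over all $c$ with $B\cup\{c\}$ tame. It is clearly an upper bound, and by $(*)$ it is a join of such limits in case (F) and one of them in case (C). Now such a thread $c$ either belongs to $B$, or lies outside $B$ and has profiles tending to some $u\in A^{F_{k+1}}$. Every $u$ arises in this way, by choosing nearest profiles at all $n$ as in Lemma~\ref{l:splice}. The induction hypothesis then gives the displayed formula.
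\end{proof}

It is shown in~\cite{bcn} that every rational in $[0,1]$ is an almost sure value of \L ukasiewicz logic, and the arXiv version of that paper asks whether irrational values occur.

\begin{Cor}
Every almost sure value of $\mathcal{L}^{[0,1]_\Luk}$ is rational.
\end{Cor}

\begin{proof}
By induction, the graph of each $\varphi^*$ is first-order definable without parameters in $\tuple{\mathbb{R},+,-,<,0,1}$. In this structure every formula is equivalent to a Boolean combination of linear inequalities with rational coefficients~\cite{fr}. Hence a definable real number is rational, and Theorem~\ref{t:value} applies.
\end{proof}

\section{Final remarks}\label{s:final}

Continuity of the connectives enters the induction in one line of Lemma~\ref{l:conv}, but it cannot be omitted from (C). Let $P$ and $Q$ be unary, with Lebesgue measure on $[0,1]$, and consider
\[
\forall x\,P(x)\to\forall x\,Q(x).
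\]
The values $X_n$ and $Y_n$ of the two sides are independent minima of $n$ uniform variables, so $\tuple{nX_n,nY_n}$ converges in distribution to a pair of independent standard exponential variables. With either the G\"odel or the product implication, the sentence has value $1$ exactly when $X_n\leq Y_n$, which has probability $\frac12$. Otherwise its value is $Y_n$ or $Y_n/X_n$, respectively. So the probability of a value at most $\frac12$ tends to $\frac12$ in the first case and to $\frac13$ in the second. Thus Theorem~\ref{t:main} fails for every logic over $[0,1]$ that contains one of these implications. This includes G\"odel logic and \L ukasiewicz logic with product and its residuum, about which the arXiv version of~\cite{bcn} also asks.

\begin{thebibliography}{99}

\bibitem{abl} S.~Adam-Day, M.~Benedikt, and A.~Larrauri. Convergence laws for extensions of first-order logic with averaging. arXiv:2504.14270, 2025. Extended abstract in \emph{Proceedings of LICS 2025}.

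\bibitem{bcn} G.~Badia, X.~Caicedo, and C.~Noguera. Asymptotic truth-value laws in many-valued logics. \emph{Journal of Symbolic Logic} 90(4), 2025. Our descriptions refer to the version arXiv:2306.13904 of June 2023.

\bibitem{bano} G.~Badia and C.~Noguera. A 0-1 law in mathematical fuzzy logic. \emph{IEEE Transactions on Fuzzy Systems} 30, 2022.

\bibitem{ck} C.~C.~Chang and H.~J.~Keisler. \emph{Continuous Model Theory}. Princeton University Press, 1966.

\bibitem{fag} R.~Fagin. Probabilities on finite models. \emph{Journal of Symbolic Logic} 41:50--58, 1976.

\bibitem{fr} J.~Ferrante and C.~Rackoff. A decision procedure for the first order theory of real addition with order. \emph{SIAM Journal on Computing} 4:69--76, 1975.

\bibitem{gai} H.~Gaifman. Concerning measures in first order calculi. \emph{Israel Journal of Mathematics} 2:1--18, 1964.

\bibitem{gle} Y.~V.~Glebski\u{\i}, D.~I.~Kogan, M.~I.~Liogon'ki\u{\i}, and V.~A.~Talanov. Range and degree of realizability of formulas in the restricted predicate calculus. \emph{Cybernetics} 5:142--154, 1969.

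\bibitem{gold} I.~Goldbring, B.~Hart, and A.~Kruckman. The almost sure theory of finite metric spaces. \emph{Bulletin of the London Mathematical Society} 53, 2021. arXiv:1911.01260.

\bibitem{gra} E.~Gr\"adel, H.~Helal, M.~Naaf, and R.~Wilke. Zero-one laws and almost sure valuations of first-order logic in semiring semantics. \emph{Proceedings of LICS 2022}. arXiv:2203.03425.

\bibitem{grand} E.~Grandjean. Complexity of the first-order theory of almost all finite structures. \emph{Information and Control} 57:180--204, 1983.

\bibitem{haj} P.~H\'ajek. \emph{Metamathematics of Fuzzy Logic}. Kluwer, 1998.

\bibitem{kova} P.~G.~Kolaitis and M.~Y.~Vardi. Infinitary logics and 0-1 laws. \emph{Information and Computation} 98:258--294, 1992.

\bibitem{kop} V.~Koponen. A convergence law for continuous logic and continuous structures with finite domains. arXiv:2504.08923, 2025.

\bibitem{nom} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. A model theory approach to structural limits. arXiv:1303.2865, 2013.

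\bibitem{ober} W.~Oberschelp. Asymptotic 0-1 laws in combinatorics. In \emph{Combinatorial Theory}, Lecture Notes in Mathematics 969, pp.~276--292. Springer, 1982.

\end{thebibliography}

\end{document}
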